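\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\one}{\ensuremath{(\mathrm{i})}}
\newcommand{\two}{\ensuremath{(\mathrm{ii})}}
\newcommand{\three}{\ensuremath{(\mathrm{iii})}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
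\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}

\title{The Failure of Kapranov's Theorem for Kronecker Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grassmannians and quiver flag varieties have tilting bundles made of Schur powers of their universal bundles. We show that this fails for quiver moduli in general, already for Fano manifolds of Picard number one and a quiver with two vertices. Let $X$ be the moduli space of stable representations of the $m$-Kronecker quiver of dimension vector $(d,d+1)$. As $m,d\to\infty$, the exceptional tautological bundles span a proportion $(e/4+o(1))^d$ of the Grothendieck group of $X$, and strongly exceptional sequences attain this rate. For large $m$ and $d$, then, $X$ has no tautological tilting bundle and no full exceptional sequence of tautological bundles, and no cone over $X$ has a noncommutative crepant resolution by modules of covariants.
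\end{abstract}

\maketitle

\section{Introduction}
A free quotient of an open subset of a vector space by a reductive group carries one vector bundle for each representation of the group. These \emph{tautological} bundles generate the derived category, and the best descriptions of that category come from selecting finitely many of them. Kapranov~\cite{Kapranov} did this for Grassmannians and flag varieties of type $A$. Craw~\cite{Craw} did it for all quiver flag varieties, and offered the result as evidence for a conjecture of King~\cite{King2}.

\begin{conjecture}
\label{conj:King}
If an open subset of a representation of a reductive group has a smooth complete geometric quotient, then this quotient carries a tilting bundle.
\end{conjecture}

The method of windows, in which one selects the irreducible representations with highest weight in a suitable region, has since carried Kapranov's theorem much further. \v{S}penko--Van den Bergh~\cite{SVdB} and Halpern-Leistner--Sam~\cite{HLS} developed it for quasi-symmetric representations. Halpern-Leistner--Kemboi~\cite{HLK} constructed strongly exceptional sequences of tautological bundles for groups of any rank, and proved that they are full on Fano quotients by groups of rank two. For quiver moduli, Belmans--Brecan--Franzen--Petrella--Reineke~\cite{BBFPR} proved under a numerical hypothesis that the universal representation has no higher self-extensions. Makarova--Meng~\cite{MM} found a full strongly exceptional sequence of thirteen tautological bundles on the smallest Kronecker moduli space that is not a Grassmannian. In the other direction there are the toric counterexamples of Hille--Perling~\cite{HP} and Efimov~\cite{Efimov}, which have Picard number at least three.

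The goal of this paper is to determine how much of the derived category such methods can reach on the simplest quiver moduli beyond quiver flag varieties. Let $X_{m,d}$ be the moduli space of stable representations of dimension vector $(d,d+1)$ of the quiver with two vertices and $m$ parallel arrows. It is a smooth Fano variety of Picard number one \cite{FRS}. The quiver has a unique source, so the only hypothesis of \cite{Craw} that we drop is that the source has dimension one. The example of Makarova--Meng is $X_{3,2}$.

Write $\tau(m,d)$ for the rank of the subgroup of $K_0(X_{m,d})$ generated by all exceptional tautological bundles, and $\ell(m,d)$ for the greatest length of a strongly exceptional sequence of tautological bundles. Thus $\ell(m,d)\leq\tau(m,d)$.

\begin{theorem}
\label{thm:main}
As $\min(m,d)\to\infty$, both
\[
\Big(\frac{\ell(m,d)}{\rank K_0(X_{m,d})}\Big)^{1/d}
\qquad\text{and}\qquad
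\Big(\frac{\tau(m,d)}{\rank K_0(X_{m,d})}\Big)^{1/d}
\]
converge to $e/4=0.679\ldots$
\end{theorem}

\begin{corollary}
\label{cor:main}
There is an integer $N$ such that the following hold whenever $m,d\geq N$.
\begin{enumerate}
\item[\one] No tautological bundle on $X_{m,d}$ is a tilting bundle.
\item[\two] No exceptional sequence of tautological bundles on $X_{m,d}$, strong or otherwise, is full.
\item[\three] For no ample line bundle $L$ and nonzero tautological bundle $\sV$ does the module of covariants $\bigoplus_jH^0(\sV\otimes L^j)$ define a noncommutative crepant resolution of $\bigoplus_jH^0(L^j)$.
\end{enumerate}
\end{corollary}

Three comments place this result. First, it excludes windows of every shape, so the fullness theorem of \cite{HLK} cannot be extended to these varieties by choosing a better region. Second, although we follow Efimov~\cite{Efimov} in comparing a count of weights with the rank of $K_0$, the obstruction has no toric counterpart. On a smooth projective toric variety the irreducible tautological bundles are line bundles, so they are exceptional and span $K_0$, and only their mutual extensions can cause trouble. Here there are too few bundles that are exceptional individually. Third, we do not decide Conjecture~\ref{conj:King}, which allows arbitrary vector bundles. What we show is that a tilting bundle on $X_{m,d}$, if there is one, has only an exponentially small proportion of its distinct indecomposable summands tautological.

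The proof combines two constraints on an exceptional Schur power. One holds on any smooth projective variety and comes from applying Riemann--Roch to the squared modulus of a matrix coefficient (Proposition~\ref{prop:RR}). The other is a partial converse to Teleman's vanishing theorem: we find a summand of the endomorphism bundle to which exactly one unstable stratum contributes (Proposition~\ref{prop:nonvanishing}).

Section~\ref{sec:two} sets up the moduli spaces and their tautological bundles. The two constraints are proved in Sections~\ref{sec:three} and~\ref{sec:four}. In Section~\ref{sec:five} we count the bundles that satisfy them, construct long exceptional sequences, and deduce the results above.

\medskip
\noindent\textbf{Notation and conventions:} We work over $\CC$. For a finite sequence $a$, the sum of its entries is $|a|$. For an integer sequence $a$ of length $\dim E$, we write $\Sch^aE$ for the irreducible $\GL(E)$-module whose highest weight is the nonincreasing rearrangement of $a$. The \emph{gap vector} of a nonincreasing sequence $a\in\ZZ^r$ is $(a_1-a_2,\dots,a_{r-1}-a_r)\in\NN^{r-1}$. Inequalities between vectors are entrywise, and $(x^k)$ denotes $x$ repeated $k$ times.

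\section{Kronecker moduli and tautological bundles}
\label{sec:two}
This section collects what we need about $X=X_{m,d}$ and about tensor products. We assume from now on that $m\geq4$.

Fix $\epsilon\in\{0,1\}$ and vector spaces $E,F$ of dimensions $d_1=d+\epsilon$ and $d_2=d+1-\epsilon$. The group $G=\GL(E)\times\GL(F)$ acts on $R=\Hom(E,F)^{\oplus m}$. A point of $R$ is unstable in the sense of King~\cite{King} precisely when it has a subrepresentation with dimension vector in
\[
\mathcal{D}=\{(i,j): 1\leq i\leq d_1,\ 0\leq j\leq i-\epsilon,\ j<d_2\}.
\]
All other points are stable, and they form a principal bundle for $\overline{G}=G/\CC^\times$ over a smooth projective variety of dimension
\[
n=(m-2)d(d+1).
\]
For $\epsilon=0$ this variety is $X$. Transposition replaces $(E,F)$ by $(F^\vee,E^\vee)$, so $\epsilon=1$ gives the same principal bundle over $X$. We take $\epsilon=0$ except in Section~\ref{sec:four}, where both descriptions are needed.

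For $(i,j)\in\mathcal{D}$ we have $j\leq i$ and $d_1-i\leq d_2-j$, so
\begin{equation}
\label{eqn:codim}
c(i,j):=mi(d_2-j)-i(d_1-i)-j(d_2-j)\geq(m-2)\,i\,(d_2-j).
\end{equation}
The points with a subrepresentation of dimension $(i,j)$ have codimension at least $c(i,j)$. In particular, the unstable locus has codimension at least two.

Each representation $V$ of $\overline{G}$ defines a tautological bundle $\sV$ on $X$, and $H^0(X,\sV)=(\CC[R]\otimes V)^G$. The irreducible representations are
\[
V(a,b)=\Sch^aE^\vee\otimes\Sch^bF\qquad\text{with }|a|=|b|,
\]
and transposition exchanges $a$ and $b$. The bundles $\sV(a,b)$ are exactly the products of a Schur power of each of the two universal bundles with a line bundle. By considering the action of the centre of $G$ we obtain
\begin{equation}
\label{eqn:hom}
\Hom\big(\sV(a,b),\sV(a',b')\big)=\big(\CC[R]_{|a'|-|a|}\otimes\Hom(V(a,b),V(a',b'))\big)^G.
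\end{equation}
Thus each $\sV(a,b)$ is simple, and it is exceptional if and only if it has no higher self-extensions.

The characters of $\overline{G}$ are the powers of $(\det E^\vee)^{d_2}\otimes(\det F)^{d_1}$. This character defines the ample generator $\sO(1)$ of the Picard group, and $\omega_X=\sO(-m)$. Since $d_1$ and $d_2$ are coprime, every $(g,h)\in\NN^{d_1-1}\times\NN^{d_2-1}$ is the pair of gap vectors of some $\sV(a,b)$. That bundle is unique up to a power of $\sO(1)$, and twisting by $\sO(1)$ adds $d(d+1)$ to $|a|$.

\begin{lemma}
\label{lem:rank}
The Chern character identifies $K_0(X)\otimes\QQ$ with $H^*(X,\QQ)$, and
\[
\rank K_0(X)=\big((1+o(1))\,em^2\big)^d\qquad\text{as }\min(m,d)\to\infty.
\]
\end{lemma}
\begin{proof}
The cycle class map of $X$ is an isomorphism by King--Walter~\cite{KW}. This gives the first statement, and shows that the rank is the Euler characteristic of $X$. Weist~\cite[\S6]{Weist} computed the latter to be
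\[
\frac{m}{(d+1)((m-1)d+m)}\binom{T}{d},\qquad T=(m-1)^2d+m(m-1).
\]
The first factor lies between $(d+1)^{-2}$ and $1$. The second lies between $(T-d)^d/d!$ and $T^d/d!$, and both $T$ and $T-d$ are $(1+o(1))m^2d$. Now apply Stirling's formula.
\end{proof}

We use two facts about tensor products of $\GL(E)$-modules.
\begin{enumerate}
\item[(T1)] For integer sequences $\gamma^1,\dots,\gamma^l$, not necessarily nonincreasing, $\Sch^{\gamma^1+\dots+\gamma^l}E$ is a summand of $\Sch^{\gamma^1}E\otimes\dots\otimes\Sch^{\gamma^l}E$. For $l=2$ this is the Parthasarathy--Ranga Rao--Varadarajan conjecture, proved by Kumar~\cite{Kumar} and Mathieu~\cite{Mathieu}. The general case follows by induction.
\item[(T2)] If $a',a$ are nonincreasing with gap vectors $g'\leq g$, then every irreducible summand of $\End(\Sch^{a'}E)$ occurs in $\End(\Sch^aE)$. Indeed, the triples of highest weights $(\lambda,\nu,\mu)$ with $\Sch^\mu E\subseteq\Sch^\lambda E\otimes\Sch^\nu E$ form a semigroup, and we may add $(a-a',0,a-a')$ to $(a',\nu,a')$.
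\end{enumerate}

\section{A constraint from Riemann--Roch}
\label{sec:three}
The first constraint depends only on the dimension of the variety, so we state it in general.

\begin{proposition}
\label{prop:RR}
Let $Y$ be a smooth projective variety with $\chi(\sO_Y)\neq0$, equipped with a principal bundle for a connected reductive group $H$. Let $V$ be an irreducible representation of $H$ whose associated bundle is exceptional. Then no nonzero matrix coefficient of $V$ vanishes to order greater than $\frac12\dim Y$ at the identity of $H$.
\end{proposition}
\begin{proof}
The trivial summand of $\End(V)$ accounts for the scalar endomorphisms of the bundle. Hence $\chi(\sW)=0$ for the bundle $\sW$ associated to any nontrivial irreducible summand $W$ of $\End(V)$.

Let $f\neq0$ be a matrix coefficient vanishing to order $s$, and let $K\subset H$ be a maximal compact subgroup. On $K$, the function $|f|^2$ is a matrix coefficient of $\End(V)$. Averaging over conjugation gives
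\[
\int_K|f(yxy^{-1})|^2\,dy=\sum_Wc_W\operatorname{tr}_W(x)\qquad(x\in K),
\]
where $W$ runs over the distinct irreducible summands of $\End(V)$. The coefficient of the trivial representation is $c_0=\int_K|f|^2>0$.

The left side vanishes to order at least $2s$ at the identity. The class $\ch(\sW)$ is the image of the Taylor series of $\operatorname{tr}_W\circ\exp$ under the Chern--Weil homomorphism, which kills all terms of degree greater than $\dim Y$. If $2s>\dim Y$, it follows that $\sum c_W\ch(\sW)=0$. Riemann--Roch then gives $0=\sum c_W\chi(\sW)=c_0\chi(\sO_Y)$, which is absurd.
\end{proof}

For $g\in\NN^{r-1}$, set $w_t=\min(t,r-t)$ and $\|g\|=\sum_tw_tg_t$.

\begin{corollary}
\label{cor:RR}
If $\sV(a,b)$ is exceptional with gap vectors $(g,h)$, then $\|g\|+\|h\|\leq n/2\leq md^2$.
\end{corollary}
\begin{proof}
Let $\Delta_t$ be the lower left $t\times t$ minor on $\GL_r$. The corresponding submatrix of the identity has corank $w_t$, so $\Delta_t$ vanishes there to order at least $w_t$. Up to a power of the determinant, $\prod_t\Delta_t^{g_t}$ is a matrix coefficient of any irreducible representation with gap vector $g$. Apply Proposition~\ref{prop:RR} to the product of these functions on the two factors of $G$.
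\end{proof}

\begin{example}
On the Grassmannian of two-dimensional quotients of $\CC^p$, the same argument shows that the $g$th symmetric power of the quotient bundle can be exceptional only if $g\leq p-2$. These are precisely the powers in Kapranov's sequence, so Proposition~\ref{prop:RR} is sharp.
\end{example}

\section{Cohomology from the unstable strata}
\label{sec:four}
We now produce higher self-extensions from local cohomology. In this section $\epsilon$ may be $0$ or $1$. For nonincreasing $a,b$ with $|a|=|b|$, and for $(i,j)\in\mathcal{D}$, set
\begin{equation}
\label{eqn:wt}
\wt(i,j)=\sum_{t\leq j}b_t-\sum_{t>d_1-i}a_t=\sum_{t\leq d_1-i}a_t-\sum_{t>j}b_t.
\end{equation}
Choose splittings $E=E_1\oplus E_2$ and $F=F_1\oplus F_2$ with $\dim E_1=i$ and $\dim F_1=j$. Let $\sigma_{i,j}$ be the one-parameter subgroup with weight $1$ on $E_1,F_1$ and weight $0$ on $E_2,F_2$. Then $\wt(i,j)$ is the largest weight of $\sigma_{i,j}$ on $V(a,b)$. Write $V^{\mathrm{top}}$ for the corresponding weight space and $L\subset G$ for the centraliser of $\sigma_{i,j}$. Put $R_L=\Hom(E_1,F_1)^{\oplus m}\oplus\Hom(E_2,F_2)^{\oplus m}$, and define a character of $L$ by
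\begin{equation}
\label{eqn:delta}
\delta=(\det E_1^\vee)^{m(d_2-j)-(d_1-i)}\otimes(\det F_1)^{d_2-j}\otimes(\det E_2^\vee)^{i}\otimes(\det F_2)^{mi-j}.
\end{equation}

Part \one\ below is Teleman's theorem \cite{Teleman}, in essentially the form used for quivers in \cite{BBFPR}. We recall its proof because we also need the boundary case \two.

\begin{lemma}
\label{lem:Teleman}
Let $V$ be a representation of $\overline{G}$.
\begin{enumerate}
\item[\one] If all weights of $\sigma_{i,j}$ on $V$ are less than $c(i,j)$, for every $(i,j)\in\mathcal{D}$, then $H^{>0}(X,\sV)=0$.
\item[\two] Let $V=V(a,b)$. Suppose that $\wt<c$ on $\mathcal{D}$, except at one pair $(i,j)$ where equality holds. Suppose also that semistable representations of dimensions $(i,j)$ and $(d_1-i,d_2-j)$ exist, and that $(\CC[R_L]\otimes\delta\otimes V^{\mathrm{top}})^L\neq0$. Then $H^{c(i,j)-1}(X,\sV)\neq0$.
\end{enumerate}
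\end{lemma}
\begin{proof}
Since $R$ is affine, $H^p(X,\sV)$ for $p>0$ is the invariant part of the $(p+1)$st local cohomology of $\sO_R\otimes V$ along the unstable locus. We compute this by removing the Harder--Narasimhan strata \cite{Reineke} one at a time, each being closed in what remains.

A stratum has the form $S=G\times_PY$. Here $P$ is the stabiliser of a pair of flags, and $Y$ is the set of representations that preserve the flags and have semistable graded pieces. Thus $Y$ is open in the space $R_P$ of all representations preserving the flags, and is a vector bundle over the variety $Z$ of semistable graded pieces. Let $\mathscr{N}$ be the normal bundle of $S$. The only nonzero local cohomology sheaf of $\sO_R$ along $S$ lies in degree $\operatorname{codim}S$, and it has an exhaustive filtration with quotients $\Sym^t\mathscr{N}\otimes\det\mathscr{N}$ for $t\geq0$. If $\mathfrak{u}$ is the nilradical of the Lie algebra $\mathfrak{p}$ of $P$, then the contribution of the $t$th quotient is computed by the invariants of the Levi subgroup of $P$ in the Chevalley--Eilenberg complex
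\begin{equation}
\label{eqn:CE}
\textstyle\bigwedge^\bullet\mathfrak{u}^\vee\otimes\mathbf{R}\Gamma\big(Y,\Sym^t\mathscr{N}\otimes\det\mathscr{N}\otimes V\big).
\end{equation}

Each proper nonzero step of the flags has dimension vector $(i,j)\in\mathcal{D}$, and $\sigma_{i,j}$ is central in the Levi subgroup. Its weights are nonpositive on $\mathfrak{u}^\vee$, on the functions along the fibres of $Y\to Z$, and on $R/R_P$, of which $\mathscr{N}|_Y$ is a quotient. Its weight on $\det\mathscr{N}|_Y=\det(R/R_P)\otimes\det(\mathfrak{g}/\mathfrak{p})^{-1}$ is $-c(i,j)$. Therefore \eqref{eqn:CE} has no invariants as soon as the weights of $\sigma_{i,j}$ on $V$ are less than $c(i,j)$ for one step of the flags. This proves \one.

In case \two, the only stratum that can contribute is the one whose flags have the single step $(i,j)$. It is nonempty, its codimension is $c(i,j)\geq2$, and $\det\mathscr{N}|_Y=\delta$. The weights on $\mathfrak{u}^\vee$, on $R/R_P$ and on the linear functions along the fibres are now all $-1$. The weight zero part of \eqref{eqn:CE} is therefore $\mathbf{R}\Gamma(Z,\sO_Z)\otimes\delta\otimes V^{\mathrm{top}}$ for $t=0$, and it is zero for $t>0$. As $Z$ is a nonempty open subset of $R_L$, the invariant local cohomology in degree $c(i,j)$ contains $(\CC[R_L]\otimes\delta\otimes V^{\mathrm{top}})^L$.
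\end{proof}

The next lemma supplies the invariants required in \two.

\begin{lemma}
\label{lem:transport}
Let $E',F'$ be vector spaces, and let $\alpha,\beta$ be sequences of positive integers of lengths $\dim E'$ and $\dim F'$ with $|\alpha|=|\beta|$. Assume that
\[
\max\alpha\leq(m-1)\min\beta+1\qquad\text{and}\qquad\max\beta\leq(m-1)\min\alpha+1.
\]
Then $\CC[\Hom(E',F')^{\oplus m}]\otimes\Sch^\alpha E'^\vee\otimes\Sch^\beta F'$ contains a nonzero $\GL(E')\times\GL(F')$-invariant.
\end{lemma}
\begin{proof}
Cut $\{1,\dots,|\alpha|\}$ into consecutive intervals $I_s$ of sizes $\alpha_s$, and also into consecutive intervals $J_t$ of sizes $\beta_t$. The matrix with entries $\#(I_s\cap J_t)$ has row sums $\alpha$ and column sums $\beta$. An interval that meets $m+1$ intervals of the other family contains $m-1$ of them and two further points. Hence each row and each column has at most $m$ nonzero entries.

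By K\"onig's edge colouring theorem, the nonzero entries can be divided into $m$ classes, none of which meets a row or a column twice. Let $\gamma^l$ be the partition formed by the $l$th class. Both $\alpha$ and $\beta$ are sums of rearrangements of $\gamma^1,\dots,\gamma^m$, padded with zeros. By (T1), the module $\Sch^\alpha E'\otimes\Sch^\beta F'^\vee$ occurs in $\bigotimes_l(\Sch^{\gamma^l}E'\otimes\Sch^{\gamma^l}F'^\vee)$. By Cauchy's formula, this product is a summand of $\CC[\Hom(E',F')]^{\otimes m}$.
\end{proof}

We can now show that the gaps of an exceptional bundle, suitably truncated, sum to at most about $md$.

\begin{proposition}
\label{prop:nonvanishing}
Fix $0<\eta<1/10$ and integers $C\geq1$ and $k\geq2/\eta$, and let $m,d$ be sufficiently large in terms of these. Let $\sV$ be an irreducible tautological bundle with gap vectors $(g,h)$. Suppose there are integer vectors $0\leq g'\leq g$ and $0\leq h'\leq h$ such that
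\begin{enumerate}
\item[\one] the first $k$ and the last $k$ entries of each of $g'$ and $h'$ vanish;
\item[\two] each entry of $g'$ is at most $Cm$, and any $k$ consecutive entries of $h'$ sum to at most $(1-\eta)km$;
\item[\three] $|g'|>k$, $|h'|>k$ and $|g'|+|h'|\geq(1+\eta)md$.
\end{enumerate}
Then $\sV$ is not exceptional.
\end{proposition}
\begin{proof}
We find a summand of $\End(V)$ to which Lemma~\ref{lem:Teleman}\two\ applies at the pair $(k_1,k)$, where $k_1=k+\epsilon$. Put $p_1=d_1-k_1$, $p_2=d_2-k$ and
\[
q(j):=c(j+\epsilon,j)=\begin{cases}j\big((m-2)(d+1-j)+1\big)&\text{if }\epsilon=0,\\(d-j)\big((m-2)j+m-1\big)&\text{if }\epsilon=1.\end{cases}
\]
The function $q$ is strictly concave. For large $d$ it is strictly increasing on $[0,4Ck_1]$, whatever the value of $m\geq4$.

\emph{Step 1: the summand.} We first find integers $0\leq x\leq|g'|$ and $0\leq y\leq|h'|$ with
\begin{equation}
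\label{eqn:xy}
k_1x+ky=q(k).
\end{equation}
For real solutions within these bounds, $x$ ranges over an interval of length
\[
\min\Big(|g'|,\ \frac{q(k)}{k_1},\ \frac{k|h'|}{k_1},\ \frac{k_1|g'|+k|h'|-q(k)}{k_1}\Big).
\]
This is at least $k$ by \three, because $q(k)\leq(k+1)md$ while $k_1|g'|+k|h'|\geq(k+2)md$. So the interval contains an integer $x\equiv q(k)\pmod k$. The corresponding $y$ is an integer: for $\epsilon=1$ this is the congruence, and for $\epsilon=0$ it holds because $k$ divides $q(k)$. Decreasing entries preserves \one\ and \two, so we may assume that $|g'|=x$ and $|h'|=y$.

Define
\[
u_t=g'_t+\dots+g'_{t+k_1-1}\quad(1\leq t\leq p_1),\qquad v_t=h'_t+\dots+h'_{t+k-1}\quad(1\leq t\leq p_2),
\]
so that $0\leq u_t\leq Cmk_1$ and $0\leq v_t\leq(1-\eta)km$. Take a sequence with gap vector $g'$ and subtract its cyclic shift by $k_1$ places. By \one, the result is $(u_1,\dots,u_{p_1},(-x)^{k_1})$. Similarly $h'$ gives $(v_1,\dots,v_{p_2},(-y)^k)$. Let $a$ and $b$ be the nonincreasing rearrangements of
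\[
(u_1,\dots,u_{p_1},(-x)^{k_1})\qquad\text{and}\qquad(y^k,-v_1,\dots,-v_{p_2}).
\]
Then $|a|=|b|=0$. Since the endomorphism module of any representation is self-dual, (T1) and (T2) show that $V(a,b)$ is a summand of $\End(V)$.

\emph{Step 2: only one stratum contributes.} For this summand, \eqref{eqn:xy} says that $\wt(k_1,k)=c(k_1,k)$. Let $(i,j)$ be any other element of $\mathcal{D}$. If $i>4Ck_1$, then the second expression in \eqref{eqn:wt} and inequality \eqref{eqn:codim} give
\[
\wt(i,j)\leq2Cmk_1(d_2-j)<(m-2)i(d_2-j)\leq c(i,j).
\]
Suppose instead that $i\leq4Ck_1$, and put $j'=i-\epsilon\geq j$. The function $c(i,j)$ is strictly decreasing in $j$, so $c(i,j)\geq q(j')$ with equality only for $j=j'$. The first expression in \eqref{eqn:wt} gives
\[
\wt(i,j)\leq\lambda(\min(j',k)),\qquad\text{where }\lambda(t)=(t+\epsilon)x+ty.
\]
Note that $\lambda(k)=q(k)$. If $j'>k$ then $q(k)<q(j')$, and if $j'=k$ then $j<j'$. In both cases $\wt(i,j)<c(i,j)$.

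It remains to treat $j'<k$. If $\epsilon=0$, then $\lambda(0)=q(0)$ and $j'\geq1$, so $\lambda(j')<q(j')$ by strict concavity. If $\epsilon=1$, then $\lambda(0)=x\leq q(k)/(k+1)<(m-1)d=q(0)$, and concavity again gives $\lambda(j')<q(j')$.

\emph{Step 3: its contribution is nonzero.} The entries of each of $(k_1,k)$ and $(p_1,p_2)$ differ by at most one, so semistable representations of these dimensions exist. By \eqref{eqn:delta},
\[
\delta\otimes V(a,b)^{\mathrm{top}}=\big(\Sch^{\alpha}E_1^\vee\otimes\Sch^{\beta}F_1\big)\otimes\big(\Sch^{\alpha'}E_2^\vee\otimes\Sch^{\beta'}F_2\big),
\]
where
\[
\alpha=\big((mp_2-p_1-x)^{k_1}\big),\qquad\beta=\big((p_2+y)^k\big),\qquad\alpha'_t=k_1+u_t,\qquad\beta'_t=mk_1-k-v_t.
\]
Each of the equalities $|\alpha|=|\beta|$ and $|\alpha'|=|\beta'|$ is equivalent to \eqref{eqn:xy}. Thus $\alpha$ and $\beta$ are constant positive sequences whose values have ratio $k/k_1$, and Lemma~\ref{lem:transport} applies to them. For large $m$ it also applies to $\alpha'$ and $\beta'$, because
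\[
k_1\leq\alpha'_t\leq(Cm+1)k_1\qquad\text{and}\qquad(\eta m-1)k_1\leq\beta'_t\leq(m-1)k_1+1.
\]
The product of the two resulting invariants is the one needed in Lemma~\ref{lem:Teleman}\two. We conclude that $\Ext^{q(k)-1}(\sV,\sV)\neq0$.
\end{proof}

\section{Counting exceptional bundles}
\label{sec:five}
We return to $\epsilon=0$. There are $2d-1$ gaps, and the number of ways to choose them with sum at most $md$ is roughly $(em/2)^{2d}$. We show that Corollary~\ref{cor:RR} makes up for the truncations in Proposition~\ref{prop:nonvanishing}, so that this is indeed an upper bound, and then that the bound is attained.

\begin{proposition}
\label{prop:upper}
Fix $0<\eta<1/10$. For all sufficiently large $m$ and $d$, we have $\tau(m,d)\leq e^{12\eta d}(em/2)^{2d}$.
\end{proposition}
\begin{proof}
Choose integers $B\geq2$ and $C\geq1$ with $4^{1/B}\leq e^\eta$ and $8\sqrt{e^{-C}/\eta}\leq\eta$, and a multiple $k$ of $B$ with $k\geq B/\eta$. Throughout, $m$ and $d$ are large in terms of these constants.

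Let $r\in\{d,d+1\}$. Divide the indices $k<t<r-k$ into \emph{blocks} of $B$ consecutive indices, leaving fewer than $B$ over. At most $2k+B$ of the indices $1,\dots,r-1$ lie in no block. For $g\in\NN^{r-1}$, define the following sums over the blocks $I$:
\[
P(g)=\sum_I\sum_{t\in I}\min(g_t,Cm),\qquad Q(g)=\sum_I\min\Big(\sum_{t\in I}g_t,\ \lfloor(1-2\eta)Bm\rfloor\Big).
\]
Call $g$ \emph{thin} if its entries in the blocks sum to at most $k$. If $g$ is not thin, then $P(g)$ and $Q(g)$ exceed $k$. We will use the elementary estimates
\begin{equation}
\label{eqn:elementary}
\sum_tw_t^{-1/2}\leq4\sqrt d,\qquad\log(1+z)\leq\sqrt z,\qquad\sum_{l\geq0}e^{-zl}\leq1+\frac1z\qquad(z>0).
\end{equation}

Let $(g,h)$ be the gap vectors of an exceptional tautological bundle, and suppose first that neither is thin. Any $k$ consecutive indices meet at most $k/B+1$ blocks, and $(1-2\eta)(k+B)\leq(1-\eta)k$. Hence there are $g'\leq g$ and $h'\leq h$ that satisfy \one\ and \two\ of Proposition~\ref{prop:nonvanishing}, with $|g'|=P(g)$ and $|h'|=Q(h)$. That proposition gives $P(g)+Q(h)<(1+\eta)md$. Applying it after transposition, with $\epsilon=1$, gives $P(h)+Q(g)<(1+\eta)md$. Now set
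\[
\Phi(g)=\frac{P(g)+Q(g)}{m}+\frac{\eta\|g\|}{md},\qquad\Sigma_r=\sum_{g\in\NN^{r-1}}e^{-\Phi(g)}.
\]
These two inequalities and Corollary~\ref{cor:RR} yield $\Phi(g)+\Phi(h)\leq(2+3\eta)d$. The number of such pairs $(g,h)$ is therefore at most $e^{(2+3\eta)d}\,\Sigma_d\Sigma_{d+1}$.

The sum $\Sigma_r$ is a product, with one factor for each block and one for each remaining index. Put $\rho_t=\eta w_t/d\leq1$. An index in no block contributes at most $2m/\rho_t\leq(m/2)(4d/\eta)$. For a block $I$ we use $e^{-\min(g_t,Cm)/m}\leq e^{-g_t/m}+e^{-C}$, together with
\[
\exp\Big(-\frac1m\min\Big(\sum_{t\in I}g_t,\ \lfloor(1-2\eta)Bm\rfloor\Big)\Big)\leq\prod_{t\in I}e^{-g_t/m}+e\cdot2^{-B},
\]
which holds because $e^{-(1-2\eta)}<1/2$. The contribution of $I$ is then at most
\[
\prod_{t\in I}\Big(1+\frac m2+\frac{2me^{-C}}{\rho_t}\Big)+e\prod_{t\in I}\Big(\frac{1+m}{2}+\frac{me^{-C}}{\rho_t}\Big)\leq4\prod_{t\in I}\frac m2\Big(1+\frac2m+\frac{4e^{-C}}{\rho_t}\Big).
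\]
The factors $4$ contribute at most $e^{\eta d}$ in total. Moreover, \eqref{eqn:elementary} gives
\[
\sum_t\log\Big(1+\frac2m+\frac{4e^{-C}}{\rho_t}\Big)\leq\frac{2d}{m}+8d\sqrt{e^{-C}/\eta}\leq2\eta d.
\]
It follows that $\Sigma_r\leq(m/2)^{r-1}(4d/\eta)^{2k+B}e^{3\eta d}\leq(m/2)^{r-1}e^{4\eta d}$. So there are at most $(m/2)^{2d-1}e^{(2+11\eta)d}$ pairs with no thin member.

To count the other pairs we need only Corollary~\ref{cor:RR}. There are at most $(d+1)^k(md^2+1)^{2k+B}$ thin vectors with $\|g\|\leq md^2$. By \eqref{eqn:elementary}, the number of all vectors with $\|g\|\leq md^2$ is at most
\[
e^d\sum_ge^{-\|g\|/(md)}\leq e^d\prod_t\Big(1+\frac{md}{w_t}\Big)\leq(e^5m)^d.
\]
Hence fewer than $(m/2)^{2d-1}$ pairs have a thin member.

Finally, the bundles with given gap vectors are the twists of one bundle by powers of $\sO(1)$. Their Chern characters span a space of dimension at most $n+1\leq2md^2$. Therefore $\tau(m,d)\leq8d^2e^{11\eta d}(em/2)^{2d}$, and the result follows.
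\end{proof}

\begin{proposition}
\label{prop:lower}
Fix $0<\eta<1/10$. For all sufficiently large $m$ and $d$, we have $\ell(m,d)\geq e^{-2\eta d}\big((1-2\eta)em/2\big)^{2d}$.
\end{proposition}
\begin{proof}
Put $s=(\frac12-\eta)m$ and $\theta=\eta md/10$. Let $\Omega$ be the set of pairs of nonincreasing integer sequences $(a,b)$ with $|a|=|b|$ such that each $a_t$ is within $\theta$ of $s(\frac{d+1}2-t)$ and each $b_t$ is within $\theta$ of $s(\frac{d+2}2-t)$.

Let $(a,b)\in\Omega$ and $(i,j)\in\mathcal{D}$. Apply both expressions in \eqref{eqn:wt} to $V(a,b)$ and to its dual, whose highest weight also lies in $\Omega$. They show that the weights of $\sigma_{i,j}$ on $V(a,b)$ have absolute value at most
\[
\frac s2\big(i(d-i)+j(d+1-j)\big)+2\theta\min(i,d+1-j)\leq\Big(\frac12-\frac{3\eta}5\Big)m\,i(d+1-j).
\]
Here we used $j\leq i$ and $\max(i,d+1-j)\geq d/2$. Once $\eta m\geq2$, twice this bound is less than $c(i,j)$ by \eqref{eqn:codim}. Lemma~\ref{lem:Teleman}\one\ then shows that there are no higher extensions between bundles indexed by $\Omega$. By \eqref{eqn:hom}, they form a strongly exceptional sequence when ordered by $|a|$.

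To estimate $\#\Omega$, choose the $2d-1$ entries of $(g,h)$ independently, each taking the value $l\in\NN$ with probability $(1+s)^{-1}(1+1/s)^{-l}$. Each entry has mean $s$ and variance $s(s+1)\leq m^2$. Call $(g,h)$ \emph{regular} if every initial partial sum of $g$ and of $h$ is within $md^{2/3}$ of its mean. By Kolmogorov's inequality this has probability at least $1-2d^{-1/3}\geq1/2$. A regular pair satisfies $|g|+|h|\geq s(2d-1-5d^{2/3})$, so its probability is at most
\[
s^{-(2d-1)}(1+1/s)^{-s(2d-1-5d^{2/3})}.
\]
Thus there are at least $s^{2d-1}e^{(2-\eta)d}$ regular pairs.

If $(a,b)$ has a regular pair of gap vectors and $-\theta d/2\leq|a|=|b|\leq\theta d/2$, then $(a,b)\in\Omega$, because $2md^{2/3}\leq\theta/2$. For given gap vectors, $|a|$ runs through a residue class modulo $d(d+1)$. So each regular pair gives at least $\lfloor\theta/(d+1)\rfloor\geq\eta s/10$ elements of $\Omega$. Hence $\#\Omega\geq(\eta/10)s^{2d}e^{(2-\eta)d}$, which suffices.
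\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:upper} and~\ref{prop:lower}, both $\ell(m,d)^{1/d}$ and $\tau(m,d)^{1/d}$ are $(1+o(1))e^2m^2/4$. Compare this with Lemma~\ref{lem:rank}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Since $e<4$, we may choose $N$ so that the exceptional tautological bundles do not generate $K_0(X)$ when $m,d\geq N$. This gives \two. The indecomposable summands of a tilting bundle generate $K_0(X)$ and have no higher self-extensions. For a tautological bundle these summands are of the form $\sV(a,b)$, so \one\ follows.

For \three, the endomorphism ring of the module is $\Lambda=\bigoplus_j\Hom(\sV,\sV\otimes L^j)$. Suppose that $\Lambda$ is Cohen--Macaulay and has finite global dimension. The first condition gives $\Ext^i(\sV,\sV)=0$ for $0<i<n$. For each irreducible summand $\sV'$ of $\sV$, the group $\Ext^n(\sV',\sV')$ is dual to $\Hom(\sV',\sV'(-m))$, which vanishes by \eqref{eqn:hom}. So every $\sV'$ is exceptional. For any vector bundle $\mathscr{F}$, the second condition gives a finite graded projective resolution of the $\Lambda$-module $\bigoplus_j\Hom(\sV,\mathscr{F}\otimes L^j)$. This yields a finite resolution of $\mathscr{F}$ by sums of the bundles $\sV'\otimes L^j$. These exceptional tautological bundles therefore generate $K_0(X)$, a contradiction.
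\end{proof}

\begin{remark}
We have not estimated $N$. Step 3 of Proposition~\ref{prop:nonvanishing} and the count in Proposition~\ref{prop:upper} both use that $m$ is large. The argument therefore leaves open whether the sequence of Makarova--Meng~\cite{MM} has an analogue on $X_{3,d}$ for every $d$.
\end{remark}

\end{document}
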